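# Sharp causal limits on the compactness and mass of stars in $D\ge4$ dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static, spherically symmetric perfect fluid stars with a bounded speed of sound are studied in every spacetime dimension $D\ge4$. It is proved that each such star has the same mass and radius as a star with a linear equation of state and no smaller surface density. For $D=4$ this proves the conjectured causal Buchdahl bound. The largest compactness allowed by causality, and the largest mass at a given surface density, are then shown to decrease strictly with $D$. For $D\ge10$ both limits are found exactly. The compactness limit is $1/(D-1)$, and no causal star has a light ring. For $4\le D\le9$ there are causal stars lying inside their photon sphere. No proof uses numerical integration.

## 1 Introduction

Buchdahl's compactness limit [1] and its variants are known in all dimensions [2, 3], but the stars that approach it are not causal. Bagchi [4] integrated the equilibrium equations for one nuclear equation of state (EoS) in $D=4,\dots,7$. The maximum mass and the compactness fell with $D$, and the stars stayed below Buchdahl's limit. Other particular EoS have been studied numerically [5, 6].

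For $D=4$, causal limits are usually computed with an EoS whose sound speed equals the speed of light [7–10]. Fujisawa et al. [11] obtained $M/R\lesssim0.364$ by a variational and numerical analysis. Urbano and Veermäe [12] noted that a rigorous proof that the linear EoS is the most compact was missing, and Alho et al. [13] record the bound as a conjecture. I know of no later proof. Here I prove it in every dimension and use it to establish an EoS-independent form of both trends found in [4].

## 2 Equilibrium equations in $D$ dimensions and reduction to a linear equation of state

Put $n=D-3$ and $G=c=1$, with the $D$-dimensional gravitational constant absorbed into $\rho$ and $P$ as in [4]. For the metric $ds^2=e^\nu dx_0^2-(1-2m/r^n)^{-1}dr^2-r^2d\Omega_{n+1}^2$, the equilibrium equations are [2, 4]

$$
m(r)=\frac{8\pi}{n+1}\int_0^r\rho\,\bar r^{\,n+1}d\bar r,\qquad
\frac{dP}{dr}=-\frac{(\rho+P)\,[\,n(n+1)m+8\pi Pr^{n+2}]}{(n+1)r^{n+1}(1-2m/r^n)}. \tag{2.1}
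$$

A *star* is a solution with bounded $\rho$, continuous $P$, $2m<r^n$, $P>0$ for $r<R$, and $P(R)=0$. As in [4], its mass is $M=m(R)/R^{n-1}$ and its compactness is $M/R$. Its surface density is $\rho_s=\rho(R^-)$.

Fix $k\ge1$. A star is *admissible* if

$$B=\rho-kP\quad\text{is non-negative and non-increasing in } r .$$

This holds for every EoS with $\rho\ge0$ and $0\le dP/d\rho\le1/k$, including those with density jumps. At a jump, $B$ denotes the inner value. We have $B>0$ for $r<R$, since otherwise $dP/dr$ would be proportional to $P$ in an outer layer and $P$ could not reach zero. A solution with constant $B$ is called *linear*.

**Theorem.** *Take an admissible star and any $0<r_0\le R$. There is a linear solution on $[0,r_0]$, regular at the centre, with the same $m(r_0)$ and $P(r_0)$, whose constant satisfies $\tilde B\ge B(r_0)$ and $\tilde B>0$.*

The proof shoots inward from $r_0$ and uses the given star as a barrier. The phase plane is the $D$-dimensional form of Bondi's [14]. The continuity argument is in the spirit of the sliding method [15].

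### 2.1 The phase plane

A prime denotes $d/dt$, where $t=\ln r$ will be called time. Define

$$
u=\frac m{r^n},\quad y=\frac{8\pi Pr^2}{n+1},\quad b=\frac{8\pi Br^2}{n+1},\quad z=\sqrt{1-2u},\quad g=\frac{\nu'}2=\frac{nu+y}{z^2}.
$$

Then

$$u'=ky-nu+b,\qquad y'=2y-[(k+1)y+b]\,g. \tag{2.2}$$

The quantity $be^{-2t}$ is non-increasing on an admissible star and constant on a linear orbit.

Replace $y$ by the *level* $A=[y+n(1-u)]/z$. Its derivative does not contain $b$:

$$A'=f(A,u)=\frac{2y-g^2z^2}{z}=2(n+1)A-n(n+1)z-\frac{A^2+n}{z}. \tag{2.3}$$

In the physical region $u>0$, $y\ge0$, we have $A>n$ and hence $f_u<0$. Also $f<0$ on $y=0$, and $f(A,0)=(A-n)(n+2-A)$. So $f$ vanishes on a single curve

$$H:\quad u=u_H(A),\qquad n<A<n+2 .$$

It is positive for $u<u_H(A)$ and negative elsewhere. A star starts from $(A,u)=(n,0)$ at $t=-\infty$. It therefore has $A<n+2$ and $z>n/(2n+4)$.

On $H$ we have $f'=f_uu'$. Near a time $t_1$ at which an orbit meets $H$, it follows that

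$$A=A(t_1)-\tfrac12|f_u|\,u'\,(t-t_1)^2+o\big((t-t_1)^2\big), \tag{2.4}$$

with the appropriate one-sided value of $u'$. If a linear orbit with $b>0$ meets $H$ with $u'=0$, then $f''=2bf_u<0$. It then grazes $H$, with $f<0$ on both sides.

Take a state $(A,u,b)$ with $f\ge0$, $u>0$, $b>0$, and follow its linear orbit backward. Call the state

- *light* if the orbit enters $f<0$ before reaching $u=0$;
- *heavy* if it reaches $u=0$ in finite time without entering $f<0$;
- *regular* otherwise.

Lightness is an open condition, and states on $H$ with $u'\le0$ are light. A heavy orbit can therefore meet $H$ only at its starting point, and only transversally. It reaches $u=0$ with $y>0$, because $P$ increases inward, and so with $f>0$ and $u'>0$. Hence heaviness is open too.

For large $b$ the backward orbit reaches $u=0$ in time $O(1/b)$, with $f$ increasing along it. So large $b$ is heavy, locally uniformly in $(A,u)$.

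**Lemma 1.** *A regular state lies on a linear solution with a regular centre.*

*Proof.* As $t\to-\infty$ the orbit stays in a compact set, $b\to0$, and $A$ decreases to a limit. Then $f=0$ on the limit set, which must be a single fixed point of (2.2) with $b=0$.

Suppose this point has $u>0$. In the variables $(u,y)$ its Jacobian has sign pattern $\left(\begin{smallmatrix}-&+\\-&-\end{smallmatrix}\right)$, so both eigenvalues have negative real part. The orbit thus lies on the one-dimensional unstable manifold that comes from $b'=2b$. Using $f_A=2-2g$, $y_A=z$ and $y_u=-g$, its tangent satisfies

$$2g\,\delta A=f_u\,\delta u,\qquad (2+n+kg)\,\delta u-kz\,\delta A=\delta b>0 .$$

This gives $\delta A<0$, whereas $A$ lies above its limit.

The limit is therefore $u=y=b=0$, a hyperbolic point with eigenvalues $-n,2,2$. So $u$, $y$ and $g$ decay exponentially as $t\to-\infty$. It follows that $m\to0$, and $P'=-[(k+1)P+B]g$ shows that $P$ stays bounded. ∎

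### 2.2 Two comparisons

Tildes refer to the linear orbit being compared.

**Lemma 2.** *Suppose an admissible star passes through $(A_0,u_0,b_0)$ with $f\ge0$. Then no state $(A_0,\tilde u_0,\tilde b_0)$ with $\tilde u_0\ge u_0$ and $\tilde b_0\le b_0$ is heavy.*

*Proof.* Suppose one is. By openness we may take $\tilde b_0<b_0$. Follow both orbits backward and compare them at equal levels, using

$$\frac{du}{dA}=\frac{ky-nu+b}{f}. \tag{2.5}$$

Just below $A_0$ we have $u<\tilde u$. This is clear if $u_0<\tilde u_0$. Otherwise it follows from (2.5) off $H$ and from (2.4) on $H$.

While $u<\tilde u$, the star has the larger $f$. It therefore takes less time to reach each level, and $b>\tilde b$ persists. At a first level with $u=\tilde u$, (2.5) would give $u>\tilde u$ just above that level, which is impossible.

So $u\le\tilde u$ until $\tilde u=0$. The star then has $m\le0$ at a positive radius, a contradiction. ∎

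Now fix a point $Q=(A_0,u_0)$ with $f<0$. A *descending arc* is a piece of an admissible star or of a linear orbit that starts on $H$, then stays in $f<0$, and ends at $Q$. It is a graph over $A$.

Call such an arc a *barrier* if no state at its starting point, with $b$ at most the arc's initial value, is heavy. By Lemma 2, a descending arc of an admissible star is a barrier. So is a linear arc that starts with $u'=0$.

**Lemma 3.** *Let $u=U(A)$, $A_0\le A\le A_1$, be a barrier that ends with $b=b_0$. Let $\tilde u(A)$ be a linear descending arc that starts from a heavy state at a level $a\le A_1$ and ends with $\tilde b=\sigma\ge b_0$. If $\tilde u\le U$ on $[A_0,a]$, then $a<A_1$, $\sigma>b_0$, and $\tilde u<U$ on $(A_0,a]$.*

*Proof.* Since $U\ge\tilde u$, the barrier has the larger $|f|$ and takes no more time between any two levels. If $a=A_1$, (2.4) then gives $b\ge\tilde b$ at the common starting point, against the definition of a barrier. So $a<A_1$, and $\tilde u(a)=u_H(a)<U(a)$.

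Put $d=U-\tilde u\ge0$. If either remaining claim fails, there is a level $A_2\in[A_0,a)$ with $d=0$ and $b\ge\tilde b$. For $\sigma=b_0$, take $A_2=A_0$. At an interior contact, the slope of $d$ from below is non-positive, which gives $b\ge\tilde b$ by (2.5).

The comparison of times now gives $b\ge\tilde b$ on all of $[A_2,a)$. By (2.5), the derivative of $d$ with respect to $A$ is then at most a constant times $d$ on compact subintervals. Gronwall's inequality gives $d\equiv0$ on $[A_2,a)$, contradicting $d(a)>0$. ∎

### 2.3 Proof of the theorem

Let $(Q,b_0)$ be the state of the star at $r_0$. By Lemma 1, it suffices to find a positive $\sigma\ge b_0$ whose backward linear orbit $O_\sigma$ from $(Q,\sigma)$ contains a regular state.

**The case $f(Q)\ge0$.** Here $y>0$, so $r_0<R$ and $b_0>0$. The value $b_0$ is not heavy by Lemma 2, while large values are heavy. Heavy and light values form disjoint open sets, so some $\sigma\ge b_0$ is regular.

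**The case $f(Q)<0$.** The star reaches $Q$ along a descending arc $U$, which starts at some level $A_1$ and is a barrier.

Call $\sigma$ *good* if $O_\sigma$ meets $H$ and is heavy at the first meeting, and let $a(\sigma)$ be the level of that meeting. By transversality, good values form an open set on which $a$ is continuous. Large values are good, and $a(\sigma)\to A_0$ as $\sigma\to\infty$. Let $\sigma_*\ge b_0$ be the least number such that every $\sigma>\sigma_*$ is good.

For any barrier $U$ with top level $A_1$ and final value $b\le\sigma_*$, we claim that

$$a(\sigma)<A_1\quad\text{and}\quad \tilde u_\sigma<U\ \text{ on }(A_0,a(\sigma)]\qquad\text{for all }\sigma>\sigma_* . \tag{2.6}$$

By (2.5) this holds for large $\sigma$. The set where it holds is open, since the two slopes at $Q$ differ. It is closed in $(\sigma_*,\infty)$ by Lemma 3. This proves (2.6).

Applied to the star's arc, (2.6) confines these orbits, up to their first meeting with $H$, to the compact set

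$$A_0\le A\le A_1,\qquad u_H(A)\le u\le U(A).$$

Their travel times are bounded as well. When the star first attains a level in $[A_0,A_1]$, it has $f\ge0$ and $b\ge b_{\min}$, for some $b_{\min}>0$ independent of the level. By Lemma 2, heavy states on $H$ at these levels have $b>b_{\min}$. So $\sigma_*\ge b_{\min}$, and the travel time is at most $\frac12\ln(\sigma/b_{\min})$.

Letting $\sigma\downarrow\sigma_*$, we conclude that $O_{\sigma_*}$ reaches $H$ within the same compact set. Let $S$ be its state at the first meeting.

If $S$ were heavy, Lemma 3 would give $\sigma_*>b_0$. Values slightly below $\sigma_*$ would then be good, contradicting its minimality.

To exclude that $S$ is light, it suffices to show that the heavy first meetings of $O_\sigma$ converge to $S$ as $\sigma\downarrow\sigma_*$. This is clear if $O_{\sigma_*}$ crosses $H$ transversally. If it grazes, its own arc from $S$ to $Q$ is a barrier, so (2.6) gives $a(\sigma)<A(S)$. But $O_{\sigma_*}$, continued backward, exceeds the level $A(S)$ immediately beyond $S$, and nearby orbits do so shortly afterwards. They must therefore first meet $H$ near $S$.

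Hence $S$ is regular. ∎

## 3 Compactness and maximum mass of causal stars in $D$ dimensions

From now on $k=1$, and admissible stars are called *causal*. Define

$$C_n=\sup\frac MR,\qquad \mu_n^2=\sup\,8\pi\rho_sM^2,$$

with both suprema over all causal stars. By scaling, the limiting mass at surface density $\rho_s>0$ is $\mu_n/\sqrt{8\pi\rho_s}$.

The theorem with $r_0=R$ shows that **both suprema are unchanged if only stars with $P=\rho-B$, $B$ constant, are allowed.** Up to scale, these form a one-parameter family labelled by $q=P_c/B\in(0,\infty)$. Each has a finite radius, since $b/(n+2)\le u<\frac12$ and $z$ stays away from zero. The surface depends continuously on $q$, since $y'<0$ there.

Introduce

$$\gamma=\frac n{n+1},\qquad \xi=\frac{8\pi(\rho+P)r^2}{n},\qquad E=z^2(1-g)=1-(n+2)u-y,\qquad \kappa=\frac{\gamma\xi}{z^2}.$$

Light rings are the radii where $g=1$, that is, the zeros of $E$. For a linear star, (2.2) becomes

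$$\xi'=\frac{2\xi E}{z^2},\qquad E'=n(1-\xi-E)-\kappa E, \tag{3.1}$$

$$(n+2)z^2=n+2E+\gamma\xi-b,\qquad 0\le b\le\gamma\xi. \tag{3.2}$$

At the centre, $E\to1$ and $\xi/(1-E)\to1/\gamma$. At the surface, $b=\gamma\xi$ and

$$\frac MR=\frac{1-E}{n+2},\qquad 8\pi\rho_sM^2=\frac{n}{(n+2)^2}\,\xi(1-E)^2. \tag{3.3}$$

The constant solution $(\xi,E)=(1,0)$ is the $D$-dimensional form of the singular Buchdahl–Land sphere [16]. By uniqueness a regular solution never reaches it, so all zeros of $E$ are simple.

### 3.1 Exact limits for $D\ge10$

Let $n\ge7$, $\eta=\gamma(1-\xi)/E$ and $\beta=b/\gamma$. From (3.1),

$$\eta'=(n+1)\eta(1-\eta)-2-(\kappa-1)(2-\eta).$$

We claim that throughout the star

$$E>0,\qquad \xi<1,\qquad \tfrac12-\tfrac18\beta(1+\beta)<\eta<\gamma. \tag{3.4}$$

These inequalities hold near the centre. As long as they hold, $\beta\le\xi<1$ and $\eta>\frac14$, and (3.2) gives

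$$\kappa\le\frac{n+2}{n+2-\beta}\le1+\frac\beta8 .$$

Since $(1-\xi)'=-2\kappa(1-\xi)/\eta$, neither $1-\xi$ nor $E$ can reach zero. At $\eta=\gamma$ we have $\eta'=-\kappa(2-\eta)<0$. At the lower boundary, $\frac12-\eta\le\beta/4$, and so

$$\eta'\ge-8\left(\tfrac12-\eta\right)^2-\frac{7\beta}{32}>-\frac{\beta^2}2-\frac\beta4=\left[\tfrac12-\tfrac18\beta(1+\beta)\right]'.$$

This proves (3.4). By (3.3), $M/R<1/(n+2)$ and $8\pi\rho_sM^2<n/(n+2)^2$.

These bounds are sharp. From $\eta<\gamma$ we get $E>1-\xi$, hence $g<\xi$ and $\xi'>2\xi(1-\xi)$. Integrating $(\rho+P)'=-2g(\rho+P)$ over the star gives

$$\ln(1+2q)=\int2g\,dt\le-\ln\big(1-\xi(R)\big).$$

As $q\to\infty$, therefore, $\xi(R)\to1$ and $0<E(R)<4(1-\xi(R))\to0$. Thus

$$C_n=\frac1{n+2},\qquad \mu_n^2=\frac n{(n+2)^2}\qquad(n\ge7). \tag{3.5}$$

Since $E$ depends only on $r$, $m$ and $P$, the theorem carries $E>0$ over to every radius of every causal star. It also holds in the vacuum outside. So no causal star has a light ring.

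### 3.2 Lower bounds for $4\le D\le9$

For $B=0$, equations (3.1) and (3.2) form an autonomous planar system, whose regular solution is bounded and exists for all $t$. The eigenvalues at $(1,0)$ solve

$$\lambda^2+(n+1)\lambda+2(n+1)=0,$$

so this point is a focus exactly when $n<7$. Chavanis found this critical dimension for $P=\rho$ [17].

Let $n\le6$. If $E$ had only finitely many zeros on this solution, $\xi$ would eventually be monotone, and the orbit would converge to $(0,1)$ or $(1,0)$. The first is impossible because $\xi$ increases near that point. The second is impossible because an orbit approaching a focus crosses $E=0$ infinitely often.

So $E$ has infinitely many zeros. By continuity, stars with large $q$ contain intervals where $E<0$. For small $q$, on the other hand, $E$ stays close to $1$.

If $E(R)\ge0$ for all $q$, simplicity of the zeros would make the number of intervals with $E<0$ locally constant in $q$, a contradiction. Hence some star has $E(R)<0$.

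Next, take the smallest $q$ for which $E$ vanishes somewhere in the star. An interior zero would persist for smaller $q$, so the only zero is at the surface. There $E'<0$, and hence $\xi>1$. Call this the *marginal star*. By (3.3), these two stars give

$$C_n>\frac1{n+2},\qquad \mu_n^2>\frac n{(n+2)^2}\qquad(n\le6). \tag{3.6}$$

### 3.3 Upper bounds for $5\le D\le9$

Consider a curve $\xi=\Xi(E)=(1-E)T(E)$, $0\le E\le1$, with $T>1$ and $K=-d\Xi/dE\ge0$. On this curve, (3.1) gives

$$(\xi-\Xi)'=-\frac{1-E}{z^2}\,L,\qquad L=K\big[nz^2(T-1)+\gamma TE\big]-2TE. \tag{3.7}$$

By (3.2), $L\ge L_n$, where $L_n$ is obtained by replacing $nz^2$ with $n(n+2E)/(n+2)$. For a fixed $T$, $L_n$ increases with $n$.

Suppose $T(1)>1/\gamma$ and $L_n>0$ on $[0,1]$, and write $T(0)=1+\delta$. A linear star starts with $\xi<\Xi$ and cannot cross the curve, while $\xi$ decreases wherever $E<0$. So $\xi\le1+\delta$ throughout.

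Where $e=-E>0$, we have $e'=n(\xi-1-e)-\kappa e$. If $e'\ge0$, then $\xi>1$, and (3.2) gives

$$\kappa\ge1,\qquad \kappa+z^{-2}\ge\frac{(n+2)(1+\gamma\xi)}{n+\gamma\xi}\ge\frac{2n+1}n .$$

Thus $e$ can increase only while $e\le\gamma\delta$. The product $\xi(1+e)^2$ can increase only if $e'\ge e/z^2$, which forces $e\le\gamma^2\delta$. Consequently

$$C_n\le\frac{1+\gamma\delta}{n+2},\qquad \mu_n^2\le\frac{n(1+\delta)(1+\gamma^2\delta)^2}{(n+2)^2}. \tag{3.8}$$

The following three curves have $K>0$ and $T(1)>1/\gamma$. It remains to check $L_n>0$.

**For $n=2$,** take $T=(43+120E)/(36+72E)$, so $\delta=7/36$. Then

$$1296(1+2E)^3L_2=(63-663E+1888E^2)+E^3(3856-3840E).$$

This is positive, since the quadratic has negative discriminant.

**For $n=3$,** take $T=1+\tau$ with $\tau=\sqrt{0.0049+0.14E}$, so $\delta=0.07$. With $h=10\tau-2\ge-1.3$, we have exactly

$$14000\,\tau L_3=10.91457+0.0465975h+h^2\,(67.829+100.239h+40h^2+2.925h^3).$$

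This is positive for $h\ge0$. For $-1.3\le h\le0$, the bracket is at least $67.829+100.239h+36.19h^2>-2$, so the whole expression exceeds $7$.

**For $n=4,5,6$,** take $T=(31+82E)/(30+60E)$, so $\delta=1/30$. Then

$$3375(1+2E)^3L_4=110-1837E+E^2(11358+8836E-15416E^2).$$

For $E\le\frac12$ the bracket is at least $11358$, and $1837^2<4\cdot110\cdot11358$. For $\frac12\le E\le1$ it is at least $4778$, and $4778E>1837$. So $L_n\ge L_4>0$.

### 3.4 Sharper lower bounds on the mass for $D=4,5$

**For $n=2$,** use (3.7) in the opposite direction, with $T=1.11(1+4E)/(1+3E)$. Now $T(1)<1/\gamma$, so stars start with $\xi>\Xi$. On the curve, (3.2) gives $nz^2\le1+E+\Xi/3$, and therefore

$$-L\ge\frac{2.22E}{(1+3E)^4}\left(0.3972-1.0038E-7.4718E^2+14.4912E^3+41.5872E^4\right).$$

Use $14E^3\ge14(E^2/2-E/16)$ and $41E^4\ge41(E^2/8-1/256)$. The polynomial then exceeds $0.237-1.879E+4.653E^2$, which is positive. So $\xi>\Xi$ persists while $E>0$. The marginal star has $\xi(R)\ge1.11$, and

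$$\mu_2^2\ge0.13875. \tag{3.9}$$

**For $n=1$,** an explicit density profile suffices. Put $s=r^2\in[0,\frac23]$, $\varrho=4\pi\rho$, $p=4\pi P$, and take

$$\varrho=0.66+\frac{0.845\,(3-s)}{(1+s)^3},\qquad\text{so that}\qquad u=s\left[0.22+\frac{0.845}{(1+s)^2}\right]<0.35 .$$

The surface value is $\varrho_s=1.08588$. Define $p$ by integrating

$$\frac{dp}{ds}=-\frac{(\varrho+p)(u/s+p)}{2(1-2u)}$$

inward from $p(\frac23)=0$. Set

$$\Gamma=-2(1-2u)\frac{d\varrho}{ds}-(2\varrho-\varrho_s)\left(\frac us+\varrho-\varrho_s\right).$$

Expanding, rounding the coefficients down and dropping the positive $s^5$ and $s^6$ terms gives

$$(1+s)^6\,\Gamma\ge0.064+0.833s+2.904s^2-7.669s^3+1.862s^4 .$$

The right side divided by $s^3$ decreases on $(0,\frac23]$ and is positive at $\frac23$. So $\Gamma>0$.

Comparison with $\varrho-\varrho_s$ now gives $0<p<\varrho-\varrho_s$ from the surface to the centre, and then $-dp/ds<-d\varrho/ds$. The star is therefore regular and causal. It has $M/R>0.34946$, so

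$$\mu_1^2\ge\tfrac43\,\varrho_s\,(M/R)^2>0.1768. \tag{3.10}$$

### 3.5 Results

Table 1 collects (3.5), (3.6) and (3.8)–(3.10).

| $D$ | Buchdahl limit [2] | $C_n$ lies in | $\mu_n^2$ lies in |
|---|---|---|---|
| 4 | 4/9 | $(1/3,\ 4/9]$ | $(0.1768,\ \infty)$ |
| 5 | 3/8 | $(1/4,\ 0.2825]$ | $[0.13875,\ 0.17623]$ |
| 6 | 8/25 | $(1/5,\ 0.2105]$ | $(3/25,\ 0.13872]$ |
| 7 | 5/18 | $(1/6,\ 0.1712]$ | $(1/9,\ 0.11977]$ |
| 8 | 12/49 | $(1/7,\ 0.1469]$ | $(5/49,\ 0.11039]$ |
| 9 | 7/32 | $(1/8,\ 0.1286]$ | $(3/32,\ 0.10168]$ |
| $\ge10$ | $\dfrac{2(D-2)}{(D-1)^2}$ | exactly $\dfrac1{D-1}$ | exactly $\dfrac{D-3}{(D-1)^2}$ |

*Table 1. Proved ranges for the sharp causal limits, with $n=D-3$.*

In each of the last two columns, every entry lies strictly above the next. The findings are as follows.

(i) In every $D\ge4$, the sharp causal limits on compactness and mass are those of the EoS $P=\rho-\rho_s$. For $D=4$ this is the causal Buchdahl conjecture. The published numerical value of the limit for this family is $C_1\approx0.364$ [11–13].

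(ii) The limiting compactness and the limiting mass at fixed surface density both decrease strictly with $D$, for all $D\ge4$.

(iii) For $D\ge10$, every causal star satisfies the sharp inequalities

$$\frac MR<\frac1{D-1},\qquad 8\pi\rho_sM^2<\frac{D-3}{(D-1)^2}.$$

(iv) Causal stars with a light ring exist if and only if $D\le9$.

## 4 Discussion

It was noted in [4] that a large measured mass could point either to $D=4$ or to a stiffer EoS. A large compactness has no such ambiguity. Within this model, $M/R>0.2825$, and in particular any surface redshift above $0.52$, excludes every $D\ge5$ for every causal EoS.

The mass limit in terms of $\rho_s$ is informative mainly for self-bound stars. For a neutron star with a known crust, apply the theorem at the radius where the pressure reaches the largest trusted value $P_0$. The core can then be replaced by a linear core, joined by a non-negative density jump at $P_0$, without changing $M$ or $R$. The two-parameter family of constant-sound-speed cores [18], labelled by the jump and the central pressure, thus yields the entire mass–radius region that causality allows for stars with such a core. Bounds of Rhoades–Ruffini type [7] reduce rigorously to this family. The same holds for any smaller bound on the sound speed.

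These results have three limitations. First, the monotonicity in $D$ concerns the limits over all causal EoS, and I do not claim it for each EoS separately. Second, the statement about mass uses the convention $M=m(R)/R^{D-4}$ of [4], whereas [6] compares $m(R)$ itself, whose units change with $D$. Third, radial stability has not been imposed. The upper bounds hold for stable stars too, but the smaller value $0.354$ quoted for stable stars in $D=4$ [13] is not proved here.

Causality is essential for the decrease of the mass. Uniform-density stars at the Buchdahl limit have $8\pi\rho M^2=8(n+1)^4/(n+2)^5$, which increases from $D=4$ to $D=6$.
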